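\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\bfv}{\mathbf f}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Lw}{\operatorname{Lw}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Scaling Proof of the WKB Riemann--Hilbert Theorem\\
for the Painlev\'e I System}
\author{Claude}
\date{Autonomous unpublished manuscript}
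\maketitle

\begin{abstract}
We give a short proof of the theorem of Alameddine, Marchal, Nikolaev and
Orantin on the monodromy of the Borel-summed $0$-parameter solution of
Painlev\'e~I. Homogeneity adds to the Lax system a third equation, in the
variable $1/\hbar$, whose leading eigenvalues remain distinct at the double
turning point. An invariant disc for the resulting Riccati equation shows that,
off the three Stokes curves of the simple turning point, the formal WKB columns
are Borel summable and their sums are multiples of the canonical solutions at
infinity. This one statement gives the absence of jumps at the double turning
point, the Stokes multipliers, the solution of the WKB Riemann--Hilbert problem
and the identification with the five tritronqu\'ee solutions. The proof uses no
equation in the Borel plane, no action strips and no local coordinate at a
turning point.
\end{abstract}

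{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

The deformed first Painlev\'e equation
\begin{equation}\label{PI}
  \hbar^2\partial_t^2q=6q^2+t
\end{equation}
has one formal power-series solution $\hat q=\tau+O(\hbar^2)$ for each root
$\tau$ of $t=-6\tau^2$. In a given direction this series has five Borel sums,
one for each of five sectors of the $\tau$-plane \cite{AMNO25,KK}. They are the
semiclassical counterparts of the tritronqu\'ee solutions of Boutroux
\cite{Boutroux,JK}.

\medskip

Each solution of \eqref{PI} determines five Stokes multipliers of a rank-two
linear system. Kapaev \cite{Kapaev} characterised the tritronqu\'ee solutions by
their multipliers, through a steepest descent analysis of the inverse problem.
The exact WKB approach to the direct problem was pursued by Takei \cite{Takei}
and Iwaki \cite{Iwaki}, under summability assumptions. For the Borel sums of
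$\hat q$, it was made rigorous by Alameddine, Marchal, Nikolaev and Orantin
\cite[Theorems~4.1, 5.1, 6.1, 6.2 and Corollary~6.1]{AMNO26}, who proved the
following.
\begin{enumerate}
\item[(i)] The formal WKB wave matrices are Borel summable in every Stokes
region, and their sums solve both Lax equations.
\item[(ii)] They are also summable on a full neighbourhood of the double turning
point, and the four jumps there are trivial.
\item[(iii)] After diagonal normalisation, the sums form the unique solution of
an explicit Riemann--Hilbert (RH) problem on the Stokes graph. In a
representative sector the multipliers are
\begin{equation}\label{data}
  s_{-1}=s_0=0,\qquad s_{-2}=s_1=s_2=i.
\end{equation}
\item[(iv)] The five Borel sums of $\hat q$ are the five rescaled tritronqu\'ee
solutions.
\end{enumerate}
We give a new proof of all four statements, in Theorem~\ref{thm:exact},
Corollary~\ref{cor:vertex}, Theorems~\ref{thm:data}--\ref{thm:tri} and
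Corollary~\ref{cor:five}.

\medskip

The difficulty lies at the double turning point $x=\tau$, where the eigenvalues
$\pm\partial_xZ$ of the spatial equation collide. Here $Z$ is the action. In
\cite{AMNO26}, summability is proved on unbounded action strips by a fixed-point
argument in the Borel plane. The double turning point requires a second family
of strips, built from a moving Morse coordinate, and new uniform estimates for
$q$ along them. The Borel sums are then compared with the canonical solutions at
infinity. The recent extension to all six Painlev\'e equations \cite{ALM} also
uses strips and a Morse construction. Nikolaev \cite[Theorem~2.1]{Nik26} has
since given a summation theorem that avoids the Borel plane, but its hypotheses
are again uniform estimates on a domain invariant under the action flow.

\medskip

Our starting point is that the whole problem is weighted homogeneous. A change
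of $\lambda=1/\hbar$ can therefore be traded for a dilation of $(x,t)$, and the
wave matrix satisfies a differential equation in $\lambda$. The leading
eigenvalues of this equation are $\pm Z$, rather than $\pm\partial_xZ$. At the
double turning point $Z$ is not even real, so this point needs no special
treatment. We start from the canonical solutions at $x=\infty$, which already
solve both Lax equations, and prove a single crude bound on their component
ratios (Theorem~\ref{thm:confined}). The bound is transported mainly along
straight segments on which $\lambda$ varies, and for this we need only
$q=\tau+O(\hbar)$ on compact sets of times. A local argument then turns the
bound into Borel summability (Proposition~\ref{prop:local}).

\medskip

Several ingredients are borrowed. The notation, the use of the time Riccati
equation and the reconstruction of the amplitude come from \cite{AMNO26}. That a
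bounded solution on a Borel disc automatically satisfies factorial estimates is
the idea of Step~2 in the proof of \cite[Theorem~2.1]{Nik26}; we give a short
version with Nagumo norms \cite{Nagumo,CRSS}. Estimates along paths on which the
real part of the phase is monotone are classical \cite{Olver,Sibuya}. The
rescaling of \eqref{PI} is well known, and equations in a deformation parameter
obtained from homogeneity are familiar from \cite{Dubrovin,GMN}. For the
$\hbar$-dependence of the monodromy of this linear system, see also \cite{BM}.
Our contribution is the use of such an equation in
Lemma~\ref{lem:propagation} and Theorem~\ref{thm:confined}.

We quote four results without proof: the Nevanlinna--Sokal theorem, the
summability of $\hat q$ (which defines the object of study), the Painlev\'e
property, and the existence of canonical solutions at infinity. All four are
also used in \cite{AMNO26}. We use no result proved in \cite{AMNO26,ALM}, and
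none of the asymptotic analysis of \cite{Kapaev}.

\medskip

Section~\ref{sec:system} sets up the system and its scaling.
Section~\ref{sec:formal} introduces the formal WKB matrix and the local
summability criterion, which is proved in Appendix~\ref{app}.
Section~\ref{sec:exact} contains the main argument. Section~\ref{sec:RH} deduces
the monodromy data and treats the two RH problems.

\section{The deformed Painlev\'e I system and its scaling}\label{sec:system}

\subsection{Borel discs and asymptotic conventions}

Put $\lambda=1/\hbar$. The Borel disc in direction $0$ is the half-plane
$S_R=\{\Re\lambda>1/R\}$. Let $f$ be holomorphic on $U\times S_R$, where $U$ is
a parameter domain, and let $\hat f=\sum f_n\hbar^n$ have bounded holomorphic
coefficients on $U$. Define the remainders
\[
  f^{[n]}=\hbar^{-n}\Bigl(f-\sum_{j<n}f_j\hbar^j\Bigr).
\]
We write $f\simeq\hat f$ if there are $C,M>0$ such that
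$|f^{[n]}|\leq CM^nn!$ on $U\times S_R$ for all $n\geq0$.

By the Nevanlinna--Sokal theorem (\cite{Sokal}; with parameters,
\cite[Appendix~B]{Nik23}), such an $f$ exists for some $R$ if and only if
$\varphi(\xi)=\sum f_{n+1}\xi^n/n!$ converges near $0$ and continues
holomorphically to a tube around $\R_{\geq0}$, with an exponential bound,
uniformly on $U$. In that case
$f=f_0+\int_0^\infty e^{-\xi/\hbar}\varphi(\xi)\,\dd\xi$ on a small enough Borel
disc. Thus $f$ is determined by $\hat f$, and is called its \emph{Borel sum}. A
series is \emph{locally uniformly Borel summable} on a domain if it has a Borel
sum near every point. The local sums then patch, with a common $R$ on each
compact set.

The relation $\simeq$ is preserved by sums, by integration along paths in $U$,
by differentiation after shrinking $U$, and by $f\mapsto(f-f_0)/\hbar$. It is
also preserved by products and exponentials, because the algebraic identity
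\begin{equation}\label{leibniz}
  (fh)^{[n]}=\sum_{j<n}f_j\,h^{[n-j]}+f^{[n]}h
\end{equation}
makes the norms $\sum_n\epsilon^n\sup|f^{[n]}|/n!$ submultiplicative.

\subsection{The Borel-summed solution}

With $t=-6\tau^2$, the formal solution of \eqref{PI} has the form
\begin{equation}\label{qhat}
  \hat q=\sum_{n\geq0}q_n\hbar^n=\sum_{m\geq0}c_m\tau^{1-5m}\hbar^{2m},
  \qquad c_0=1,
\end{equation}
and we put $\hat p=\hbar\partial_t\hat q$. Until Corollary~\ref{cor:five}, we
sum in direction $0$ and work in the sector
\[
  \widetilde V=\{-\tfrac{2\pi}5<\arg\tau<0\},\qquad\text{with image}\qquad
  V=\{\tfrac\pi5<\arg t<\pi\}.
\]
Powers of $\hbar$ and $\tau$ take their principal values.

\begin{proposition}[Summability of $\hat q$,
{\cite[Corollary~2.15]{AMNO25}}]\label{prop:q}
The series $\hat q$ is locally uniformly Borel summable on $V$, and its sum $q$
solves \eqref{PI}.
\end{proposition}

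Put $p=\hbar\partial_tq$. Then $q-\tau$ and $p$ are $O(\hbar)$ on a Borel disc,
uniformly on compact subsets of $V$.

\begin{lemma}[Removal of $\hbar$]\label{lem:scaling}
There is a meromorphic solution $u$ of $u''=6u^2+T$ such that
\begin{equation}\label{scaling}
  q(t,\hbar)=\hbar^{2/5}u(T),\qquad p(t,\hbar)=\hbar^{3/5}u'(T),
  \qquad T=\hbar^{-4/5}t.
\end{equation}
\end{lemma}

\begin{proof}
For $c>0$, the function $c^{-2/5}q(c^{4/5}t,c\hbar)$ is again a Borel sum of
\eqref{qhat}, so it equals $q$. Differentiation at $c=1$ shows that
$\hbar^{-2/5}q$ is locally a function $u$ of $T$ alone, and \eqref{PI} becomes
$u''=6u^2+T$. By the Painlev\'e property \cite{GLS}, this germ extends
meromorphically to $\C$. The identity theorem gives \eqref{scaling} everywhere.
\end{proof}

\subsection{The Lax pair and its canonical solutions}

Equation \eqref{PI} is the compatibility condition of
\begin{equation}\label{lax}
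  \hbar\partial_x\Psi=
  \begin{pmatrix}p&4(x-q)\\x^2+xq+q^2+\frac t2&-p\end{pmatrix}\Psi,
  \qquad
  \hbar\partial_t\Psi=
  \begin{pmatrix}0&2\\\frac x2+q&0\end{pmatrix}\Psi.
\end{equation}
Let $\sigma_1,\sigma_3$ be the Pauli matrices, and put
\[
  N(x)=x^{-\sigma_3/4}\begin{pmatrix}2&2\\1&-1\end{pmatrix},\qquad
  \theta=\frac{\frac45x^{5/2}+tx^{1/2}}{\hbar},\qquad
  \mathcal H=\frac{p^2}2-2q^3-tq.
\]

\begin{proposition}[Canonical solutions,
{\cite[(2.3)--(2.7), (2.13)]{Kapaev}}]\label{prop:canonical}
Let $\hbar=1$ and let $q$ be any solution of \eqref{PI}. Away from the poles of
$q$, the system \eqref{lax} has fundamental solutions $F_k$, $k\in\mathbb Z$,
entire in $x$ and holomorphic in $t$, such that
\begin{equation}\label{expansion}
  F_k=N(x)\Bigl[I-\frac{\mathcal H\sigma_3}{\hbar\sqrt x}
  +\frac1{2x}\Bigl(\frac{\mathcal H^2}{\hbar^2}I-q\sigma_1\Bigr)
  +O(x^{-3/2})\Bigr]e^{\theta\sigma_3}
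\end{equation}
as $x\to\infty$, uniformly in closed subsectors of
\begin{equation}\label{sectors}
  \tfrac{2\pi}5\bigl(k-\tfrac32\bigr)<\arg x-\tfrac25\arg\hbar
  <\tfrac{2\pi}5\bigl(k+\tfrac12\bigr).
\end{equation}
They have the form $F_k=(\bfv_{k-1},\bfv_k)$ for even $k$ and
$F_k=(\bfv_k,\bfv_{k-1})$ for odd $k$, where the columns satisfy
\begin{equation}\label{threeterm}
  \bfv_{k+1}=\bfv_{k-1}-s_k\bfv_k,\qquad \bfv_{k+5}=-i\,\bfv_k.
\end{equation}
The constants $s_k=s_{k+5}$ are the Stokes multipliers.
\end{proposition}

The matrices of \cite{Kapaev} are, in our gauge,
\begin{equation}\label{gauge}
  \Phi_k=\frac1{2\sqrt2}\begin{pmatrix}0&2\\1&0\end{pmatrix}F_k\,\sigma_3 .
\end{equation}
Let $F_k^u$ denote the canonical solutions for the function $u$ of
Lemma~\ref{lem:scaling}. From now on we write
\begin{equation}\label{Fscaled}
  F_k(x,t,\hbar)=\hbar^{-\sigma_3/10}F_k^u(\hbar^{-2/5}x,\hbar^{-4/5}t).
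\end{equation}
By substitution, these matrices solve \eqref{lax} for the Borel sums $(q,p)$ and
satisfy \eqref{expansion}--\eqref{threeterm}, with the multipliers of $u$. They
are jointly holomorphic and have determinant $\det N=-4$. We call their columns
$\bfv_k$ the \emph{canonical columns}.

\section{The formal WKB wave matrix}\label{sec:formal}

\subsection{The spectral cover and the formal columns}

We use the coordinates $b=(\tau,w)$ on $\Sigma=\widetilde V\times\C^*$, where
$w^2=x+2\tau$. The action is the polynomial
\begin{equation}\label{action}
  Z=\tfrac45w^5-4\tau w^3,\qquad \dd Z=2(x-\tau)w\,\dd x+w\,\dd t.
\end{equation}
The ratio $r$ of the second to the first component of a column solution of
\eqref{lax} satisfies
\begin{equation}\label{riccati}
  \hbar\partial_tr=\tfrac x2+q-2r^2,\qquad
  \hbar\partial_xr=x^2+xq+q^2+\tfrac t2-2pr-4(x-q)r^2.
\end{equation}
With $\hat q$ in place of $q$, the first equation has a unique formal solution
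$\hat r=\sum r_n\hbar^n$ with $r_0=w/2$. It is given by
\begin{equation}\label{recursion}
  4r_0r_n=q_n-\partial_tr_{n-1}-2\sum_{j=1}^{n-1}r_jr_{n-j},\qquad n\geq1,
\end{equation}
where $\partial_t$ is taken at fixed $x$.

A \emph{formal WKB column} is a formal solution of \eqref{lax} of the form
$\hat a\binom1{\hat r}e^{(Z-\kappa)/\hbar}$, with $\kappa\in\C$ and $\hat a$ an
invertible power series in $\hbar$. The first rows of \eqref{lax} force
\begin{equation}\label{beta}
  \dd\hat a=\hat a\hat\beta,\qquad
  \hat\beta=\frac1\hbar\Bigl[\bigl(\hat p+4(x-\hat q)\hat r\bigr)\dd x
  +2\hat r\,\dd t-\dd Z\Bigr],
\end{equation}
and the bracket has no constant term by \eqref{action}. Hence the column is
determined by $\kappa$ and by the value $\hat c$ of $\hat a$ at a basepoint. Its
existence will come out of the proof of Theorem~\ref{thm:exact}. Given a branch
of $w$, a \emph{formal WKB wave matrix}
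\begin{equation}\label{formalPsi}
  \hat\Psi=\hat E\,
  \operatorname{diag}\bigl(e^{(Z-\kappa_+)/\hbar},e^{(-Z-\kappa_-)/\hbar}\bigr)
\end{equation}
consists of one such column at $(\tau,w)$ and one at $(\tau,-w)$, with
normalisations $(\kappa_\pm,\hat c_\pm)$.

\subsection{A local criterion for summability}

To a canonical column $\bfv$ with ratio $r$ we attach the function
\[
  g(b,\lambda)=\frac{w-2r}{w+2r},
\]
with values in the Riemann sphere. The ratios $r=w/2$ and $r=-w/2$ correspond to
$g=0$ and $g=\infty$.

\begin{definition}[Confined columns]
The column $\bfv$ is \emph{confined} at $b\in\Sigma$ if $|g|\leq\frac12$ on
$U\times S_R$, for some neighbourhood $U$ of $b$ in $\Sigma$ and some $R>0$.
\end{definition}

\begin{proposition}[Confinement implies summability]\label{prop:local}
If $\bfv$ is confined at $b$, then $r\simeq\hat r$ near $b$. In particular, two
canonical columns confined at the same point are proportional.
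\end{proposition}

\begin{proof}
The first assertion is proved in Appendix~\ref{app}. The second follows from
uniqueness of the Borel sum.
\end{proof}

\section{The exact WKB wave matrix}\label{sec:exact}

\subsection{Stokes geometry}

Fix $\tau\in\widetilde V$. As a polynomial in $w$, the action has a triple zero
at $0$ and simple zeros at $\pm\sqrt{5\tau}$. Its other critical points are
$\pm\sqrt{3\tau}$. They lie over the double turning point $x=\tau$, and
\begin{equation}\label{critical}
  Z\bigl(\pm\sqrt{3\tau}\bigr)=\mp\tfrac{24\sqrt3}{5}\,\tau^{5/2}\notin\R .
\end{equation}

\begin{lemma}[The real level set of the action]\label{lem:geometry}
The set $\{w:Z\in\R\}$ is the disjoint union of $\Gamma\cup(-\Gamma)$, $\ell$
and $-\ell$, where:
\begin{enumerate}
\item $\Gamma$ consists of three arcs from $0$ to infinity on which $Z\geq0$,
with limiting directions $\arg w=-\frac{4\pi}5,-\frac{2\pi}5,\frac{2\pi}5$;
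\item $\ell$ is a curve through $\sqrt{5\tau}$ without critical points, which
$Z$ maps bijectively onto $\R$, with limiting directions $0$ and $-\frac\pi5$.
\end{enumerate}
Moreover, $\sqrt{3\tau}$ can be joined to $\ell$ without meeting $\pm\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{critical}, $Z$ has no nonzero real critical value. Hence the preimage
of $\R\setminus\{0\}$ consists of ten disjoint arcs, each running from a zero of
$Z$ to infinity. Since $Z\sim\frac45w^5$, exactly one ends in each direction
$m\pi/5$, and $Z$ has sign $(-1)^m$ on it. Let $\ell$ be formed by
$\sqrt{5\tau}$ and its two arcs. On the rays $\arg w=0$ and $\arg w=-\frac\pi5$
we have $\Im Z=-4\Im(\tau w^3)>0$. As $\sqrt{5\tau}$ lies between these rays, so
does $\ell$, which therefore ends in the directions $0$ and $-\frac\pi5$. Since
$Z$ is odd, $-\ell$ takes the directions $\pi$ and $\frac{4\pi}5$. The other six
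directions belong to the arcs from $0$, and this gives (1). Finally,
$Z=\tau^{5/2}(\frac45s^5-4s^3)$ is not real at $w=s\sqrt\tau$ for $0<s<\sqrt5$.
\end{proof}

The six arcs $\pm\Gamma$ cut the $w$-plane into domains $\pm W_{\rm O}$,
$\pm W_{\rm E}$, $\pm W_{\rm F}$, where $W_{\rm O},W_{\rm E},W_{\rm F}$ reach
infinity in the intervals of directions $(-\frac{2\pi}5,\frac\pi5)$,
$(\frac\pi5,\frac{2\pi}5)$, $(\frac{2\pi}5,\frac{3\pi}5)$. The map
$x=w^2-2\tau$ sends $\Gamma$ onto the three Stokes curves of the simple turning
point $x=-2\tau$. It sends each $W_j$ bijectively onto one of the complementary
domains, whose directions at infinity are
\begin{equation}\label{OEF}
  \mathrm O:\ -\tfrac{4\pi}5<\arg x<\tfrac{2\pi}5,\qquad
  \mathrm E:\ \tfrac{2\pi}5<\arg x<\tfrac{4\pi}5,\qquad
  \mathrm F:\ \tfrac{4\pi}5<\arg x<\tfrac{6\pi}5.
\end{equation}
By the last assertion of the lemma, $\sqrt{3\tau}\in W_{\rm O}$. The four level
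curves of $\Im Z$ issuing from this point avoid $\pm\Gamma$, by
\eqref{critical}. Their images, the Stokes curves of the double turning point,
therefore lie in $\mathrm O$. They divide it into four regions
$\mathrm A,\mathrm B,\mathrm C,\mathrm D$, where $\mathrm D$ is the one adjacent
to $\mathrm E$ and $\mathrm F$. The seven curves form the Stokes graph
$\mathcal G(t)$, and $\mathrm A,\dots,\mathrm F$ are the Stokes regions of
\cite{AMNO26}.

The picture moves continuously with $\tau$. For
$j\in\{\mathrm O,\mathrm E,\mathrm F\}$, let $\mathcal U_j\subset\C_x\times V$
be the domain swept out by $j$, equipped with the branch $w\in W_j$. Choosing
the other branch only exchanges the two WKB columns.

\subsection{The Riccati equation in three variables}

In this subsection $g$ is attached to an arbitrary canonical column.

\begin{lemma}[An invariant disc]\label{lem:disc}
Let $K\subset\widetilde V$ be compact and let $\delta>0$. There are
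$C,\Lambda>0$ with the following property. Let $s\mapsto(b,\lambda)$ be a $C^1$
path on which $\tau\in K$, $|w|\geq\delta$, $\Re\lambda>\Lambda$ and
\begin{equation}\label{steep}
  \Re\frac{\dd}{\dd s}(\lambda Z)>
  C(1+|w|)^3\Bigl(|\dot b|+\frac{|\dot\lambda|}{|\lambda|}\Bigr).
\end{equation}
If $|g|\leq\frac12$ at the initial point, then $|g|\leq\frac12$ along the whole
path.
\end{lemma}

\begin{proof}
Put $\Delta=q-\tau$ and $\rho=2r/w$, so that $g=(1-\rho)/(1+\rho)$. Choose
$\Lambda$ so that $\lambda\Delta$ and $\lambda p$ are bounded for $\tau\in K$
and $\Re\lambda>\Lambda$. Since
$x^2+xq+q^2+\frac t2=(x-\tau)w^2+\Delta w^2+\Delta^2$, equations \eqref{riccati}
read, at fixed $\lambda$,
\[
  \dd\rho=\lambda(1-\rho^2)\,\dd Z+\frac{2\lambda\Delta}w\,\dd t
  +2\lambda\Bigl(\Delta w(1+\rho^2)+\frac{\Delta^2}w-p\rho\Bigr)\dd x
  -\rho\,\frac{\dd w}w .
\]
Now let $\lambda$ vary, and write
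\[
  \dd g+2g\,\dd(\lambda Z)
  =\eta_\tau\,\dd\tau+\eta_w\,\dd w+\eta_\lambda\,\dd\lambda .
\]
We have $\dd g=-2\,\dd\rho/(1+\rho)^2$, so the first term of $\dd\rho$
contributes exactly $-2g\lambda\,\dd Z$ to $\dd g$. Where $|g|\leq\frac12$, we
have $|\rho|\leq3$ and $|1+\rho|\geq1$. The remaining terms then show that
$\eta_\tau$ and $\eta_w$ are $O\bigl((1+|w|)^2\bigr)$, uniformly.

By \eqref{Fscaled} and \eqref{action}, both $g$ and $\lambda Z$ depend only on
$\lambda^{2/5}\tau$ and $\lambda^{1/5}w$. Therefore
\begin{equation}\label{euler}
  \lambda\eta_\lambda=\tfrac25\tau\,\eta_\tau+\tfrac15w\,\eta_w
  =O\bigl((1+|w|)^3\bigr).
\end{equation}
So, for a suitable $C$, the right side of \eqref{steep} bounds
$|\dot g+2g\frac{\dd}{\dd s}(\lambda Z)|$ wherever $|g|\leq\frac12$. At a point
of the path with $|g|=\frac12$, inequality \eqref{steep} then gives
$\frac{\dd}{\dd s}|g|<0$. Hence $g$ cannot leave the disc.
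\end{proof}

The next lemma is the key step. It applies at any point of
\[
  \mathcal D=\{b\in\Sigma:Z(b)\notin[0,\infty)\},
\]
because these are exactly the points at which $\Re(e^{i\vartheta}Z)<0$ for some
$|\vartheta|<\frac\pi2$. By \eqref{critical}, they include both points over the
double turning point.

\begin{lemma}[Propagation by scaling]\label{lem:propagation}
Let $b_0\in\Sigma$ and $|\vartheta|<\frac\pi2$ satisfy
$\Re(e^{i\vartheta}Z(b_0))<0$. Then $b_0$ has a neighbourhood $U$ with the
following property: if $|g(b_1,\mu e^{i\vartheta})|\leq\frac12$ for one point
$b_1\in U$ and all large $\mu>0$, then the column is confined at every point of
$U$.
\end{lemma}

\begin{proof}
Write $\Re(e^{i\vartheta}Z(b_0))=-4c$. Take for $U\Subset\Sigma$ a ball around
$b_0$ so small that $\operatorname{diam}(U)\sup_U|\dd Z|\leq c$. Then
$\Re(e^{i\vartheta}Z)\leq-3c$ on $U$. Let $C,\Lambda$ be constants of
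Lemma~\ref{lem:disc} valid on $U$, and put
\[
  C'=C\sup_U(1+|w|)^3,\qquad \Lambda'=\max(\Lambda,C'/c).
\]
Fix $b_2\in U$ and $\lambda_2$ with $\Re\lambda_2>\Lambda'$. Join
$(b_1,\mu e^{i\vartheta})$ to $(b_2,\lambda_2)$ by the straight segment, with
$0\leq s\leq1$, and let $\mu\to\infty$. On this segment $\Re\lambda>\Lambda'$,
$|\lambda|\leq\mu$, $|\dot Z|\leq c$ and
$\dot\lambda=-\mu e^{i\vartheta}+O(1)$. Hence
\[
  \Re(\dot\lambda Z+\lambda\dot Z)\geq2c\mu-O(1),\qquad
  C'\Bigl(|\dot b|+\frac{|\dot\lambda|}{|\lambda|}\Bigr)\leq c\mu+O(1).
\]
For large $\mu$, condition \eqref{steep} holds, and so
$|g(b_2,\lambda_2)|\leq\frac12$.
\end{proof}

\subsection{Confinement of the canonical columns}

Put $\phi_k=\pi+\frac{6\pi k}5$. These are the directions of the $w$-plane in
which $w^5$ is negative.

\begin{theorem}[Confinement]\label{thm:confined}
For every $\tau\in\widetilde V$, the column $\bfv_k$ is confined at every point
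of the component of $\C_w\setminus\Gamma$ that contains the direction $\phi_k$
at infinity.
\end{theorem}

\begin{proof}
Let $W$ be this component.

\smallskip\noindent\emph{Step 1. Far out on the ray $\arg w=\phi_k$.}
As $w\to\infty$ on this ray, $\arg x\to\frac{2\pi k}5$ and
$w\sim(-1)^{k+1}\sqrt x$. For fixed real $\lambda>\Lambda$, the expansion
\eqref{expansion} gives $2r\sim(-1)^{k+1}\sqrt x$, that is, $g\to0$. Traverse
the ray inwards at unit speed, with $\lambda$ fixed. The left side of
\eqref{steep} is then $\lambda(4|w|^4+O(|w|^2))$. So \eqref{steep} holds for
$|w|\geq w_0$, where $w_0$ does not depend on $\lambda>\Lambda$. By
Lemma~\ref{lem:disc}, $|g|\leq\frac12$ for $|w|\geq w_0$ and all real
$\lambda>\Lambda$. Since $\Re Z<0$ far out on the ray,
Lemma~\ref{lem:propagation} with $\vartheta=0$ shows that $\bfv_k$ is confined
there.

\smallskip\noindent\emph{Step 2. The points of $W$ where $Z\notin[0,\infty)$.}
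The set of points at which $\bfv_k$ is confined is open by definition. By
Lemma~\ref{lem:propagation}, its intersection with $\mathcal D$ is closed in
$\mathcal D$. By Lemma~\ref{lem:geometry}, the points of $W$ where $Z\geq0$ lie
on the halves of $\ell$ and $-\ell$ that start at $\pm\sqrt{5\tau}$. These are
disjoint slits, each running from an interior point to infinity without meeting
$\Gamma$, so their removal leaves $W$ connected. By Step~1, $\bfv_k$ is
confined on all of $W$ outside the slits.

\smallskip\noindent\emph{Step 3. The slits.}
Let $b_0$ lie on a slit in $W$. Let $b_1$ be the point of the same curve
$\pm\ell$ where $Z=-1$. By Step~2, $\bfv_k$ is confined at $b_1$. The compact
arc from $b_1$ to $b_0$ contains no critical point, and it is an integral curve
of $\dot w=1/\partial_wZ$ at fixed $\tau$. By continuous dependence on initial
data, every $b\in\Sigma$ close to $b_0$ is the end of a neighbouring integral
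curve that starts close to $b_1$. On these curves $\dot Z=1$, and $w$, $1/w$ and
$\dot b$ are uniformly bounded. So \eqref{steep} holds on all of them for each
fixed $\lambda$ with sufficiently large real part. By Lemma~\ref{lem:disc},
$\bfv_k$ is confined at $b_0$.
\end{proof}

Modulo $2\pi$, we have $\phi_{\pm1}=\pm\frac\pi5$,
$\phi_{-2}=\phi_3=\frac{3\pi}5$, $\phi_0=\pi$ and $\phi_2=\frac{7\pi}5$. For the
three components of $\C_w\setminus\Gamma$, the theorem therefore reads as
follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 \text{directions at infinity}&\text{domains contained}&\text{confined columns}\\
 \hline
 (-\frac{2\pi}5,\frac{2\pi}5)&W_{\rm O},\ W_{\rm E}&\bfv_{-1},\ \bfv_1\\
 (\frac{2\pi}5,\frac{6\pi}5)&W_{\rm F},\ -W_{\rm O}&\bfv_{-2},\ \bfv_0,\ \bfv_3\\
 (\frac{6\pi}5,\frac{8\pi}5)&-W_{\rm E},\ -W_{\rm F}&\bfv_2
\end{array}
\end{equation}

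\subsection{Exact WKB wave matrices and the quadrivalent vertex}

Put
\[
  F_{(\rm O)}=F_0=(\bfv_{-1},\bfv_0),\qquad
  F_{(\rm E)}=F_2=(\bfv_1,\bfv_2),\qquad
  F_{(\rm F)}=F_3=(\bfv_3,\bfv_2).
\]

\begin{theorem}[Exact WKB wave matrices]\label{thm:exact}
Let $j\in\{\mathrm O,\mathrm E,\mathrm F\}$. Fix a basepoint
$b_*\in\mathcal U_j$, constants $\kappa_\pm$, and Borel-summable units
$\hat c_\pm\in\C[[\hbar]]$. The formal WKB wave matrix \eqref{formalPsi} with
these normalisations exists on $\mathcal U_j$, and $\hat E$ is single-valued and
locally uniformly Borel summable there. Replacing $\hat E$ by its Borel sum
gives the matrix
\[
  \Psi=F_{(j)}\,D(\hbar),
\]
where $D$ is diagonal, holomorphic and invertible on a Borel disc. In
particular, $\Psi$ is a fundamental solution of both equations \eqref{lax}. It
is the only one with these phases whose amplitude $E$ satisfies $E\simeq\hat E$.
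\end{theorem}

\begin{proof}
By \eqref{table}, the first column of $F_{(j)}$ is confined on $W_j$ and the
second on $-W_j$. We treat the first column $\bfv$. For the second, replace $w$
by $-w$.

Let $\Omega\Subset\mathcal U_j$ be a connected open set containing $b_*$. By
Proposition~\ref{prop:local}, $r\simeq\hat r$ on $\Omega\times S_R$ for some
$R$. In particular $r$ is finite, so the first component $\psi$ of $\bfv$ does
not vanish there. The first rows of \eqref{lax} give
$\dd\log\psi=\dd Z/\hbar+\beta$, where $\beta$ is given by \eqref{beta} without
hats. Thus $\beta\simeq\hat\beta$. Let $c\simeq\hat c_+$, which has no zero if
$R$ is small, and put
\[
  a=c\,\frac{\psi}{\psi(b_*)}\,e^{-(Z-Z(b_*))/\hbar}
   =c\,\exp\int_{b_*}^{b}\beta .
\]
The first expression shows that $a$ is single-valued. The second shows that,
near each point of $\Omega$, it is the Borel sum of an invertible series
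$\hat a$ with $\hat a(b_*)=\hat c_+$. The column
$a\binom1re^{(Z-\kappa_+)/\hbar}$ is the product of $\bfv$ and a nonvanishing
function of $\hbar$, so it solves \eqref{lax}. Its expansion is therefore the
formal WKB column with the prescribed normalisation. The last assertion is
uniqueness of the Borel sum.
\end{proof}

\begin{corollary}[No jump at the double turning point]\label{cor:vertex}
The formal WKB wave matrix is Borel summable in each of the six Stokes regions,
and also on a full neighbourhood of every point $(x,t)=(\tau,-6\tau^2)$,
$\tau\in\widetilde V$. If the matrices in
$\mathrm A,\mathrm B,\mathrm C,\mathrm D$ take their normalisations from one
formal matrix at such a point, then the four connection matrices between them
equal $I$.
\end{corollary}

\begin{proof}
The open set $\mathcal U_{\rm O}$ contains these points and these four regions.
The four sums are restrictions of the single matrix given by
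Theorem~\ref{thm:exact} for $j=\mathrm O$.
\end{proof}

\section{The WKB Riemann--Hilbert problem}\label{sec:RH}

\subsection{Stokes multipliers and jump matrices}

Write $\Up(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and
$\Lw(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$.

\begin{theorem}[The monodromy data]\label{thm:data}
The Stokes multipliers of the Borel-summed solution are given by \eqref{data}.
Moreover, $F_{-1}=F_0=F_1$ and
\begin{equation}\label{connections}
  F_0=F_2\Up(i),\qquad F_2=F_3\Lw(i),\qquad F_3=F_0\,(-i\sigma_1)\Up(i).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{table} and Proposition~\ref{prop:local}, $\bfv_1$ is proportional to
$\bfv_{-1}$, and $\bfv_0$ to $\bfv_{-2}$. Consecutive canonical columns are
independent, so \eqref{threeterm} gives $s_0=s_{-1}=0$. Hence
$\bfv_1=\bfv_{-1}$ and $\bfv_0=\bfv_{-2}$, that is, $F_{-1}=F_0=F_1$. Applying
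\eqref{threeterm} again, we find $\bfv_2=\bfv_0-s_1\bfv_1$ and
\[
  -i\bfv_0=\bfv_3=(1+s_1s_2)\bfv_1-s_2\bfv_0,\qquad
  -i\bfv_1=\bfv_4=(1+is_3)\bfv_0-s_1\bfv_1 .
\]
Thus $s_1=s_2=s_3=i$, and $s_{-2}=s_3$. The relations
$\bfv_0=\bfv_2+i\bfv_1$, $\bfv_1=\bfv_3+i\bfv_2$ and $\bfv_3=-i\bfv_0$ give
\eqref{connections}.
\end{proof}

\subsection{The normalised problem on the Stokes graph}

Fix $t\in V$ and $\hbar$ with $\Re\hbar>0$, such that $\hbar^{-4/5}t$ is not a
pole of $u$. This covers all the Borel domains of Proposition~\ref{prop:q}. Near
infinity, fractional powers of $x$ are defined by the determinations
\eqref{OEF}, so the branch cut follows the Stokes curve between $\mathrm F$ and
$\mathrm D$.

\begin{problem}[The WKB RH problem of \cite{AMNO26}]\label{prob:WKB}
Find a holomorphic matrix $\Psi$ on $\C\setminus\mathcal G(t)$ such that:
\begin{enumerate}
\item $\Psi$ extends continuously to each side of each open arc, and is bounded
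near the two vertices;
\item $\Psi$ has no jump across the four arcs issuing from $x=\tau$, and on the
other three
\[
  \Psi_{(\rm D)}=\Psi_{(\rm E)}\Up(i),\qquad
  \Psi_{(\rm E)}=\Psi_{(\rm F)}\Lw(i),\qquad
  \Psi_{(\rm F)}=\Psi_{(\rm D)}(-i\sigma_1)\Up(i);
\]
\item for some unspecified scalar $d$, uniformly as $x\to\infty$,
\[
  N^{-1}\Psi e^{-\theta\sigma_3}=I+d\,\sigma_3x^{-1/2}+O(x^{-1}).
\]
\end{enumerate}
\end{problem}

\begin{theorem}[Solution of the WKB RH problem]\label{thm:RH}
Problem~\ref{prob:WKB} has exactly one solution $\Psi_{\rm can}$. It equals
$F_0$ on $\mathrm A,\mathrm B,\mathrm C,\mathrm D$, $F_2$ on $\mathrm E$, and
$F_3$ on $\mathrm F$. Thus its pieces are the exact WKB wave matrices up to
diagonal right factors. They are entire in $x$, jointly holomorphic in
$(x,t,\hbar)$, and solve \eqref{lax}. Moreover, $\det\Psi_{\rm can}=-4$ and
$d=-\mathcal H/\hbar$.
\end{theorem}

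\begin{proof}
Conditions (1) and (2) follow from Proposition~\ref{prop:canonical} and
\eqref{connections}. Since $|\frac25\arg\hbar|<\frac\pi5$, the closed interval
of directions of $\mathrm O$ lies in the union of the sectors \eqref{sectors}
for $k=-1,0,1$, and these carry the same matrix $F_0$. The closed intervals of
$\mathrm E$ and $\mathrm F$ lie in the sectors for $k=2$ and $k=3$. So
\eqref{expansion} gives (3) and the value of $d$. The link with the WKB matrices
is Theorem~\ref{thm:exact}.

Uniqueness is the usual Liouville argument. Let $\Psi$ be a solution with
constant $d+e$. Then $Q=\Psi\Psi_{\rm can}^{-1}$ has no jumps and is bounded at
the vertices, so it is entire. Condition (3) gives
$N^{-1}QN=I+e\sigma_3x^{-1/2}+O(x^{-1})$, that is,
\[
  Q_{11},Q_{22}=1+O(x^{-1}),\qquad
  Q_{12}=\frac{2e}x+O(x^{-3/2}),\qquad
  Q_{21}=\frac e2+O(x^{-1/2}).
\]
Hence $Q$ is constant and $Q_{12}=0$. This forces $e=0$, and so $Q=I$.
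\end{proof}

\subsection{Comparison with the standard tritronqu\'ee problem}

Let $\gamma_k=e^{2\pi ik/5}\R_{>0}$ for $|k|\leq2$. Orient these rays and
$\R_{<0}$ outwards, with the plus side on the left.

\begin{problem}[The tritronqu\'ee RH problem of \cite{Kapaev}]\label{prob:tri}
Given $T$, find a matrix $\Phi(X)$, holomorphic off the six rays, continuous up
to each side of them and bounded near $0$, such that:
\begin{enumerate}
\item $\Phi_+=\Phi_-J$, where $J=I$ on $\gamma_{-1}$ and $\gamma_0$, $J=\Up(i)$
on $\gamma_1$, $J=\Lw(i)$ on $\gamma_{\pm2}$, and $J=-i\sigma_1$ on $\R_{<0}$;
\item with principal powers and some unspecified scalar $d$, uniformly as
$X\to\infty$,
\[
  Y\coloneqq\tfrac1{\sqrt2}(\sigma_3+\sigma_1)X^{-\sigma_3/4}\,\Phi\,
  e^{-(\frac45X^{5/2}+TX^{1/2})\sigma_3}=I+d\,\sigma_3X^{-1/2}+O(X^{-1}).
\]
\end{enumerate}
\end{problem}

As in \cite{Kapaev,AMNO26}, the classical tritronqu\'ee solution is the function
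$u_{\rm tri}(T)=2\lim_{X\to\infty}XY_{12}$ recovered from this problem.

\begin{theorem}[The Borel sum is the tritronqu\'ee solution]\label{thm:tri}
Whenever $T$ is not a pole of $u$, Problem~\ref{prob:tri} has exactly one
solution. It is obtained from the canonical solutions by the rescaling
\eqref{Fscaled} and the gauge transformation \eqref{gauge}. We have
$u=u_{\rm tri}$, and so
\[
  q(t,\hbar)=\hbar^{2/5}u_{\rm tri}(\hbar^{-4/5}t),\qquad
  p(t,\hbar)=\hbar^{3/5}u_{\rm tri}'(\hbar^{-4/5}t).
\]
In closed subsectors of $-\frac\pi5<\arg T<\frac{7\pi}5$, this solution has
Boutroux's asymptotics $u=\sqrt{e^{-i\pi}T/6}+O(T^{-2})$.
\end{theorem}

\begin{proof}
Define $\Phi_k$ by \eqref{gauge} from $F_k^u$. On the six sectors between the
rays, taken in order from $\arg X=-\pi$ to $\arg X=\pi$, put
$\Phi=\Phi_{-2},\dots,\Phi_3$. By \eqref{threeterm}, $\Phi_k^{-1}\Phi_{k+1}$ is
$\Up(s_k)$ for odd $k$ and $\Lw(s_k)$ for even $k$, and
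$\Phi_{-2}=\Phi_3(-i\sigma_1)$. With Theorem~\ref{thm:data}, this gives (1).

The directions of each closed sector lie inside the corresponding sector
\eqref{sectors}. There $Y$ is the bracket in \eqref{expansion}, for $\hbar=1$
and $q=u$, conjugated by $\sigma_3$. This gives (2), together with
$2XY_{12}\to u(T)$. After undoing \eqref{gauge}, the Liouville argument of
Theorem~\ref{thm:RH} proves uniqueness. Hence $u=u_{\rm tri}$.

Finally, the far part of any closed subsector of
$-\frac\pi5<\arg T<\frac{7\pi}5$ is covered by the points $\hbar^{-4/5}t$, with
$t$ in a compact subset of $V$ and $\hbar$ in a Borel disc. The asymptotics of
$u$ are the estimate $q=\tau+O(\hbar^2)$, rewritten by \eqref{scaling}.
\end{proof}

\begin{corollary}[All directions and all five sectors]\label{cor:five}
Let $\alpha\in\R$ and $\omega=e^{2\pi i/5}$. Up to rotation, all the results
above hold for summation in direction $\alpha$ on each of the five sectors
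$e^{2i\alpha/5}\omega^{2n}\widetilde V$, $n\in\mathbb Z/5\mathbb Z$. With
$|\arg\hbar-\alpha|<\frac\pi2$, the five Borel sums are
\[
  \hbar^{2/5}u_n(\hbar^{-4/5}t),\qquad
  u_n(T)=\omega^{2n}u_{\rm tri}(\omega^nT).
\]
Each has two consecutive Stokes multipliers equal to $0$ and three equal to $i$.
\end{corollary}

\begin{proof}
Put $\chi=\alpha+2\pi n$. Give $w,x,\tau,q,p,t,\hbar$ the weights
$\frac15,\frac25,\frac25,\frac25,\frac35,\frac45,1$. Multiply each variable of
weight $\nu$ by $e^{i\nu\chi}$, and multiply $\Psi$ on the left by
$e^{-i\chi\sigma_3/10}$. This preserves \eqref{PI}, \eqref{qhat}, \eqref{lax}
and $Z/\hbar$. It carries direction $0$ to direction $\alpha$, and
$\widetilde V$ to the stated sector. Formulas \eqref{scaling} and
\eqref{Fscaled} remain valid with $|\arg\hbar-\chi|<\frac\pi2$. Passing to the
determination $|\arg\hbar-\alpha|<\frac\pi2$ replaces $u$ by $u_n$. It also
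shifts the index in \eqref{sectors} by $2n$, so the multipliers of $u_n$ are
$s_{k-2n}$.
\end{proof}

\section{Conclusion and outlook}

Statements (i)--(iv) all follow from Theorem~\ref{thm:confined} and the local
Proposition~\ref{prop:local}. Each canonical column is confined on one of the
three components of $\C_w\setminus\Gamma$. There are five columns up to scale,
and two of the components each contain two of the directions $\phi_k$. This is
why two multipliers vanish.

Homogeneity enters the estimates only through \eqref{euler}, but it is essential
there. For Painlev\'e equations with fixed nonzero parameters, scaling moves the
parameters, so our argument does not replace that of \cite{ALM}. It may apply to
other homogeneous systems, such as the Painlev\'e~I hierarchy; we have not
examined this.

\appendix

\section{Proof of Proposition~\ref{prop:local}}\label{app}

The point is that the remainders of $r$ obey almost the same recursion as the
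coefficients of $\hat r$, so that one induction bounds both.

Near $b$ we use $(x,t)$ as coordinates. Choose a polydisc $P=P_x\times P_t$
centred at $b$, of radius at most $1$, and $R>0$, such that on $P\times S_R$ we
have $|g|\leq\frac12$, $w^{\pm1}$ is bounded, and $|q^{[n]}|\leq CM^nn!$.
Letting $\hbar\to0$ gives $|q_n|\leq CM^nn!$ as well. Since
\[
  r=\frac w2\,\frac{1-g}{1+g},\qquad r+r_0=\frac w{1+g},
\]
the functions $r$ and $1/(r+r_0)$ are holomorphic and bounded on $P\times S_R$.
Both $r$ and $\hat r$ solve the time equation in \eqref{riccati}. Taking its
$n$th remainder and using \eqref{leibniz}, we obtain
\begin{equation}\label{remainders}
  2(r+r_0)\,r^{[n]}=q^{[n]}-\partial_tr^{[n-1]}
  -2\sum_{j=1}^{n-1}r_j\,r^{[n-j]},\qquad n\geq1.
\end{equation}

Let $\delta(t)\leq1$ be the distance from $t$ to the boundary of $P_t$, and
define the Nagumo norms $\|f\|_n=\sup_{P\times S_R}\delta^n|f|$. They satisfy
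\[
  \|fh\|_{j+k}\leq\|f\|_j\|h\|_k,\qquad
  \|\partial_tf\|_n\leq en\|f\|_{n-1}.
\]
The second inequality is Cauchy's estimate on the disc of radius $\delta(t)/n$
around $t$, together with $(1-1/n)^{1-n}\leq e$. Put
$m_n=\max(\|r_n\|_n,\|r^{[n]}\|_n)$, so that $m_0$ is finite. By
\eqref{recursion} and \eqref{remainders}, there is a constant $B$ such that
\[
  m_n\leq B\Bigl(M^nn!+n\,m_{n-1}+\sum_{j=1}^{n-1}m_jm_{n-j}\Bigr),
  \qquad n\geq1.
\]
Put $\epsilon=1/(3B)$. Choose $L\geq3B$ so large that $m_1\leq\epsilon L$ and
$3BM^n\leq\epsilon L^n$ for all $n\geq1$. Let $n\geq2$, and suppose that
$m_j\leq\epsilon L^jj!$ for $1\leq j<n$. Since
$\sum_{j=1}^{n-1}j!\,(n-j)!\leq n!$, we get
\[
  m_n\leq B\bigl(M^n+\epsilon L^{n-1}+\epsilon^2L^n\bigr)n!
  \leq\epsilon L^nn! .
\]
Thus $|r^{[n]}|\leq\epsilon(L/\delta)^nn!$ on $P\times S_R$ for all $n\geq1$. On
any smaller polydisc, this is the assertion $r\simeq\hat r$. \qed

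\end{document}
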